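\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\def\o{\omega}
\def\e{\varepsilon}
\def\va{\varphi}
\def\E{\mathcal E(X,\omega)}
\def\one{\mathbf 1}
\newcommand{\head}[1]{\bigskip\centerline{\bf #1}\medskip}
\newcommand{\rf}[1]{\par\noindent[#1]\ }
\begin{document}
\title{A short proof of stability in capacity on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinew and Hi\d{\^e}p on the stability
in capacity of functions in $\E$ whose Monge-Amp\`ere measures are close in
total variation. The proof compares two envelopes at a common contact point.
It also gives an estimate with the optimal exponent $1/n$.
\end{abstract}

\head{INTRODUCTION}

Convergence in the capacity of Bedford and Taylor [BT1] is a natural notion for
the complex Monge-Amp\`ere operator, which is continuous along uniformly bounded
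sequences converging in this sense [Xi]. On a compact K\"ahler manifold
$(X,\o)$ one works with the capacity $C_X$ of Ko{\l}odziej [Ko] and with the
class $\E$ of Guedj and Zeriahi [GZ2]. Dinew and Hi\d{\^e}p proved that two
normalized sequences in $\E$ approach each other in $C_X$ if their
Monge-Amp\`ere measures approach each other in total variation and are uniformly
absolutely continuous with respect to $C_X$. This is Theorem 2.5 of [DH], in the
numbering of the April 2009 preprint, which we use throughout. It contains
Dinew's uniqueness theorem [Di2].

The proof in [DH] uses Ko{\l}odziej's mass concentration method. It argues by
contradiction, solves two auxiliary Monge-Amp\`ere equations, and ends with a
criterion for convergence in capacity ([DH], Theorem 2.1) proved by induction
with the partial comparison principle. Do and Vu [DV] obtained a quantitative
and much more general theorem by extending B{\l}ocki's iterated integration by
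parts [Bl] to weighted energies. When the measures converge to a fixed measure,
one can also argue from the uniqueness theorem, as in [GZ3] and [PSWZ]. For other
recent work on uniqueness and stability see [DZZ].

In this note we prove the theorem directly (Section 2). Given bounded $u$ and
$v$, we take the envelopes of $u+\lambda(u-v)$ and $u-\lambda(u-v)$. If the two
measures are close, each envelope touches its obstacle on a set of almost full
measure, even for large $\lambda$. One common contact point then shows that $u-v$
is constant up to an error of order $1/\lambda$. The argument needs no auxiliary
equation, comparison principle, integration by parts, induction or uniqueness
theorem. Apart from the basic theory, its only input is the inequality for mixed
Monge-Amp\`ere measures [Di1], which is used in [DH] as well. The criterion
mentioned above comes out as a corollary.

Two ingredients are borrowed. Envelopes of the form $P((1+b)p-bq)$, with the
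comparison of measures on their contact sets, come from the work of Darvas,
Di Nezza and Lu [DDL1]; Guedj and Lu [GL] use them in connection with the
domination principle. Applying the mixed inequality to densities with respect to
a common measure follows [DH], Lemma 2.6. What appears to be new is the lower
bound for the mass of the contact set (Lemma 2.3) and its use for two opposite
envelopes.

\head{1. PRELIMINARIES}

This section fixes notation and collects standard facts. Unless another source
is given, they are in [BT1-2] and [GZ1-2].

\medskip
{\bf 1.1.} Let $(X,\o)$ be a compact connected K\"ahler manifold of dimension
$n$, with $\int_X\o^n=1$. For $u\in PSH(X,\o)$ put $\o_u=\o+dd^cu$. If $u$ is
bounded, $\o_u^n$ is a probability measure vanishing on pluripolar sets. An
inequality between two $\o$-psh functions that holds almost everywhere holds
everywhere. The set
$$PSH_0=\{\rho\in PSH(X,\o):\ \sup_X\rho=0\}$$
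is compact in $L^1(X)$. We write $\|\cdot\|$ for the total variation of a
measure.

\medskip
{\bf 1.2.} Let $\mathcal B=\{\va\in PSH(X,\o):\ -1\le\va\le0\}$. The capacity of
a Borel set $E$ is $C_X(E)=\sup_{\va\in\mathcal B}\int_E\o_\va^n$. By the
Chern-Levine-Nirenberg inequality and compactness [GZ1], there is a constant
$A=A(X,\o)$ such that
\begin{equation}\label{CLN}
\int_X|\rho|\,\o_\va^n\le A\qquad\text{for all }\rho\in PSH_0,\ \va\in\mathcal B.
\end{equation}
In particular $C_X(\{\rho\le-M\})\le A/M$ for $M>0$.

We write $f_j\to0$ in $C_X$ if $C_X(\{|f_j|>\delta\})\to0$ for each $\delta>0$.
We write $\mu_j\ll C_X$ uniformly if $\sup_j\mu_j(E)\to0$ as $C_X(E)\to0$. A
difference of $\o$-psh functions is defined off a pluripolar set, and such sets
have zero capacity.

\medskip
{\bf 1.3.} For $u\in PSH(X,\o)$ put $u^{(s)}=\max(u,-s)$. As $s\to\infty$, the
measures $\one_{\{u>-s\}}\o_{u^{(s)}}^n$ increase to a measure $\o_u^n$ that
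vanishes on pluripolar sets. The class $\E$ consists of those $u$ for which this
measure has mass $1$.

If $u\in\E$ and $v\in PSH(X,\o)$, then $\max(u,v)\in\E$, and the probability
measures $\o_{\max(u,v)}^n$ and $\o_u^n$ agree on $\{u>v\}$ (see [GZ2],
Section 1). Therefore
\begin{equation}\label{max}
\|\o_{\max(u,v)}^n-\o_u^n\|\le2\int_{\{u\le v\}}\o_u^n.
\end{equation}
In particular $\|\o_{u^{(s)}}^n-\o_u^n\|\to0$ as $s\to\infty$.

\medskip
The next two propositions are well known. The first is a form of Demailly's
inequality. The second is a special case of [DDL2], Theorem 2.7 (see also
[GLZ]). We recall their short proofs.

\medskip
{\bf 1.4. Proposition.} {\sl If $w\le p$ are bounded $\o$-psh functions, then
$\one_{\{w=p\}}\o_w^n\le\o_p^n$.}

{\sl Proof.} The functions $w_k=\max(w,p-1/k)$ tend uniformly to $p$, so
$\o_{w_k}^n\to\o_p^n$ weakly. By 1.3,
$\o_{w_k}^n\ge\one_{\{w>p-1/k\}}\o_w^n\ge\one_{\{w=p\}}\o_w^n$. \qed

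\medskip
For a bounded function $F$ let
$P(F)=(\sup\{w\in PSH(X,\o):\ w\le F\})^*$. This is a bounded $\o$-psh function.

\medskip
{\bf 1.5. Proposition.} {\sl Let $p,q$ be bounded $\o$-psh functions, $b>0$,
$F=(1+b)p-bq$ and $\psi=P(F)$. Then $\psi\le F$ everywhere, and $\o_\psi^n$ is
carried by $\{\psi=F\}$.}

{\sl Proof.} Regularization changes the supremum only on a null set. So
$(\psi+bq)/(1+b)\le p$ almost everywhere, hence everywhere.

Take smooth $\o$-psh functions $p_k$ decreasing to $p$ (see [De]), and put
$F_k=(1+b)p_k-bq$ and $\psi_k=P(F_k)\le F_k$. As $F_k$ is lower semicontinuous,
the set $\{\psi_k<F_k\}$ is open, and $\o_{\psi_k}^n$ vanishes there by balayage
([BT1], Corollary 9.2). Thus $\int_X(F_k-\psi_k)\,\o_{\psi_k}^n=0$. The $\psi_k$
decrease to an $\o$-psh function between $\psi$ and $F$, which must be $\psi$.
The Bedford-Taylor convergence theorem now gives
$\int_X(F-\psi)\,\o_\psi^n=0$. \qed

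\medskip
Finally we quote the mixed inequality ([Di1], Theorem 1.3).

\medskip
{\bf 1.6. Theorem.} {\sl Let $\sigma$ be a finite positive measure vanishing on
pluripolar sets, and let $0\le f,g\in L^n(\sigma)$. If $p,q$ are bounded
$\o$-psh functions with $\o_p^n\ge f^n\sigma$ and $\o_q^n\ge g^n\sigma$, then
$\o_p^k\wedge\o_q^{n-k}\ge f^kg^{n-k}\sigma$ for $0\le k\le n$.}

\medskip
By the binomial formula it follows that
\begin{equation}\label{mixed}
\o_{(1-\theta)p+\theta q}^n\ge\big((1-\theta)f+\theta g\big)^n\sigma
\qquad\text{for }0\le\theta\le1.
\end{equation}

\head{2. STABILITY IN CAPACITY}

Here is the theorem of Dinew and Hi\d{\^e}p. In [DH] condition ii) is imposed on
$\o_{u_j}^n+\o_{v_j}^n$; we need it only for the first summand.

\medskip
{\bf 2.1. Theorem.} {\sl Suppose that $u_j,v_j\in\E$ satisfy

i) $\sup_Xu_j-\sup_Xv_j\to0$;

ii) $\o_{u_j}^n\ll C_X$ uniformly;

iii) $\|\o_{u_j}^n-\o_{v_j}^n\|\to0$.

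\noindent Then $u_j-v_j\to0$ in $C_X$.}

\medskip
We shall read it off from the following estimate.

\medskip
{\bf 2.2. Theorem.} {\sl Let $u,v\in\E$ with $u\le0$, and put
$c=\int_X(u-v)\,\o^n$. Let $M>0$ be such that
$\kappa=\int_{\{u>-M\}}\o_u^n>0$. Then for every $\va\in\mathcal B$
$$\int_X|u-v-c|\,\o_\va^n\le\frac{4n(M+2A)}{\kappa}\,
\|\o_u^n-\o_v^n\|^{1/n}.$$}

The estimate rests on one lemma.

\medskip
{\bf 2.3. Lemma.} {\sl Let $u,v$ be bounded $\o$-psh functions and
$t\in\mathbb R$. Put $F=u+t(u-v)$. Then $P(F)\le F$, and the contact set
$D=\{P(F)=F\}$ satisfies
$$\int_{X\setminus D}\o_u^n\le n|t|\,\|\o_u^n-\o_v^n\|^{1/n}.$$}

{\sl Proof.} If $-1\le t\le0$, then $F$ is $\o$-psh and $D=X$. Otherwise
$F=(1+b)p-bq$ with $b>0$, where $(p,q,b)=(u,v,t)$ if $t>0$, and
$(p,q,b)=(v,u,-1-t)$ if $t<-1$. So Proposition 1.5 applies to $\psi=P(F)$.

Let $\sigma=\o_u^n+\o_v^n+\o_\psi^n$. For $a\in\{u,v,\psi\}$ write
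$\o_a^n=f_a^n\sigma$ with $f_a\ge0$. The $\o$-psh function $w=(\psi+bq)/(1+b)$
satisfies $w\le p$, with equality exactly on $D$. By (\ref{mixed}) and
Proposition 1.4,
$$\one_D\Big(\frac{f_\psi+bf_q}{1+b}\Big)^n\sigma\le\one_D\,\o_w^n
\le f_p^n\sigma.$$
Hence $f_\psi\le(1+b)f_p-bf_q=f_u+t(f_u-f_v)$ holds $\sigma$-a.e.\ on $D$. Off
$D$ we have $f_\psi=0$ $\sigma$-a.e., by Proposition 1.5. Therefore
$$0\le f_\psi\le\one_Df_u+|t|\,|f_u-f_v|\qquad\sigma\text{-a.e.\ on }X.$$
Take norms in $L^n(\sigma)$. Since $\o_\psi^n$ has mass $1$ and
$|f_u-f_v|^n\le|f_u^n-f_v^n|$, we get
$$1\le\Big(\int_D\o_u^n\Big)^{1/n}+|t|\,\|\o_u^n-\o_v^n\|^{1/n}.$$
The lemma follows, because $1-y\le n(1-y^{1/n})$ for $0\le y\le1$. \qed

\medskip
{\sl Proof of Theorem 2.2.}

Case I: $u$ and $v$ are bounded. Put $\e=\|\o_u^n-\o_v^n\|$ and take any
$\lambda>0$ with $2n\lambda\e^{1/n}<\kappa$. Let
$$\psi_\pm=P\big(u\pm\lambda(u-v)\big),\qquad
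\rho_\pm=\psi_\pm-\sup_X\psi_\pm\in PSH_0.$$
By Lemma 2.3, the complements of the two contact sets have total
$\o_u^n$-measure less than $\kappa$, so they do not cover $\{u>-M\}$. Choose a
point $x$ in both contact sets with $u(x)>-M$, and put $c'=u(x)-v(x)$. Then
$$\sup_X\psi_\pm\ge\psi_\pm(x)=u(x)\pm\lambda c'>-M\pm\lambda c'.$$
Since $u\le0$, it follows that on all of $X$
$$\rho_\pm-M\pm\lambda c'\le\psi_\pm\le u\pm\lambda(u-v)\le\pm\lambda(u-v).$$
The two signs together give
$$\lambda\,|u-v-c'|\le M+|\rho_+|+|\rho_-|.$$
By (\ref{CLN}), $\int_X|u-v-c'|\,\o_\va^n\le(M+2A)/\lambda$ for all
$\va\in\mathcal B$. The choice $\va=0$ shows that $|c-c'|\le(M+2A)/\lambda$, so
$$\int_X|u-v-c|\,\o_\va^n\le\frac{2(M+2A)}{\lambda}.$$
Now let $\lambda$ increase to $\kappa/(2n\e^{1/n})$, or to $+\infty$ if $\e=0$.

Case II: $u,v\in\E$. Apply Case I to $u^{(s)}$ and $v^{(s)}$ with $s>M$. By 1.3
the number $\kappa$ is unchanged, and
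$\|\o_{u^{(s)}}^n-\o_{v^{(s)}}^n\|\to\|\o_u^n-\o_v^n\|$ as $s\to\infty$. Also
$\int_X(u^{(s)}-v^{(s)})\,\o^n\to c$, and $u^{(s)}-v^{(s)}\to u-v$ off a
pluripolar set. Fatou's lemma gives the estimate. \qed

\medskip
{\sl Proof of Theorem 2.1.} By i) we may assume that $u_j,v_j\in PSH_0$. Since
$C_X(\{u_j\le-M\})\le A/M$, condition ii) provides an $M$ with
$\int_{\{u_j>-M\}}\o_{u_j}^n\ge1/2$ for all $j$. Put
$c_j=\int_X(u_j-v_j)\,\o^n$. By Theorem 2.2, condition iii) and Chebyshev's
inequality, $u_j-v_j-c_j\to0$ in $L^1(X)$ and in $C_X$.

It remains to see that $c_j\to0$. Every subsequence has a further subsequence
along which $u_j\to u$ and $v_j\to v$ in $L^1(X)$, with $u,v\in PSH_0$. Along it
$c_j$ has a finite limit $c$, and $u=v+c$. Comparing suprema gives $c=0$. \qed

\medskip
The criterion on which the original proof depends ([DH], Theorem 2.1) is another
consequence of the estimate.

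\medskip
{\bf 2.4. Corollary.} {\sl Let $u_j\in\E$ and $v_j\in PSH(X,\o)$. Suppose that
$\o_{u_j}^n\ll C_X$ uniformly and that $\int_{\{u_j<v_j-\delta\}}\o_{u_j}^n\to0$
for each $\delta>0$. Then $C_X(\{u_j<v_j-\delta\})\to0$ for each $\delta>0$.}

{\sl Proof.} Subtracting the same constant from $u_j$ and $v_j$, we may assume
that $u_j\in PSH_0$. Choose $M$ as in the previous proof. Fix $\delta>0$, and put
$w_j=\max(u_j,v_j-\delta)$ and $E_j=\{u_j\le v_j-\delta\}$. The hypothesis for
$\delta/2$ gives $\o_{u_j}^n(E_j)\to0$, so $\|\o_{w_j}^n-\o_{u_j}^n\|\to0$ by
(\ref{max}). By Theorem 2.2 there are constants $c_j$ with $u_j-w_j-c_j\to0$ in
$C_X$.

Uniform absolute continuity gives $\o_{u_j}^n(\{|u_j-w_j-c_j|>\eta\})\to0$ for
each $\eta>0$. But $u_j=w_j$ off $E_j$, so $c_j\to0$. Hence
$$C_X(\{u_j<v_j-2\delta\})\le C_X(\{w_j-u_j>\delta\})\to0.\qed$$

Applying the corollary to $(u_j,v_j)$ and to $(v_j,u_j)$ gives Theorem 2.2 of
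[DH]. The remaining convergence theorems of that paper are derived there from
these two criteria, and we do not repeat those deductions.

\medskip
{\bf 2.5. Remark.} The proof of Theorem 2.1 works when ii) is replaced by the
weaker condition
$$\liminf_{j\to\infty}\int_{\{u_j>\sup_Xu_j-M\}}\o_{u_j}^n>0
\qquad\text{for some }M>0.$$
When $\o_u^n=\o_v^n$, Theorem 2.2 is the uniqueness theorem of [Di2].

\medskip
{\bf 2.6. Remark.} For bounded functions, the method of [Bl] gives an $L^1$
estimate with exponent $2^{-n}$. The exponent $1/n$ is familiar from uniform
estimates for measures with $L^p$ densities ([DZ], [LPT]). A radial example shows
that it cannot be improved in Theorem 2.2.

Normalize $dd^c$ by $(dd^c\log|z|)^n=\delta_0$. On
$\mathbb P^n\supset\mathbb C^n$ let $\o=dd^cg$, where
$g=\frac12\log(1+|z|^2)$. For $0<\eta<1$ put
$$u=\max(\log|z|,0)-g,\qquad v=\max(\log|z|,\eta\log|z|,-\eta)-g.$$
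If $m_r$ is the uniform probability measure on $\{|z|=r\}$, then $\o_u^n=m_1$ and
$\o_v^n=\eta^nm_{1/e}+(1-\eta^n)m_1$. So $\|\o_u^n-\o_v^n\|=2\eta^n$. On the
other hand, $u-v$ equals $\eta$ on $\{|z|\le1/e\}$ and $0$ on $\{|z|\ge1\}$.
Thus, for every constant $c$, the integral $\int_X|u-v-c|\,\o^n$ is at least a
fixed positive multiple of $\eta$. The function $u$, and with it $M$ and
$\kappa$, does not depend on $\eta$.

\head{REFERENCES}

\rf{Bl} Z. B{\l}ocki, {\sl Uniqueness and stability for the complex
Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J.
{\bf 52} (2003), 1697-1701.

\rf{BT1} E. Bedford and B. A. Taylor, {\sl A new capacity for plurisubharmonic
functions}, Acta Math. {\bf 149} (1982), 1-40.

\rf{BT2} E. Bedford and B. A. Taylor, {\sl Fine topology, \v Silov boundary, and
$(dd^c)^n$}, J. Funct. Anal. {\bf 72} (1987), 225-251.

\rf{DDL1} T. Darvas, E. Di Nezza and C. H. Lu, {\sl The metric geometry of
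singularity types}, J. Reine Angew. Math. {\bf 771} (2021), 137-170.

\rf{DDL2} T. Darvas, E. Di Nezza and C. H. Lu, {\sl Relative pluripotential
theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\rf{De} J.-P. Demailly, {\sl Regularization of closed positive currents and
intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361-409.

\rf{DH} S. Dinew and Ph\d{a}m Ho\`ang Hi\d{\^e}p, {\sl Convergence in capacity
on compact K\"ahler manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 11}
(2012), 903-919; arXiv:0904.4140.

\rf{Di1} S. Dinew, {\sl An inequality for mixed Monge-Amp\`ere measures},
Math. Z. {\bf 262} (2009), 1-15.

\rf{Di2} S. Dinew, {\sl Uniqueness in $\E$}, J. Funct. Anal. {\bf 256} (2009),
2113-2122.

\rf{DV} H.-S. Do and D.-V. Vu, {\sl Quantitative stability for the complex
Monge-Amp\`ere equations}, arXiv:2209.00248; Part I, arXiv:2405.17491.

\rf{DZ} S. Dinew and Z. Zhang, {\sl Stability of bounded solutions for
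degenerate complex Monge-Amp\`ere equations}, arXiv:0711.3643.

\rf{DZZ} Q.-T. Dang, L. Zhang and B. Zhou, {\sl Uniqueness and stability of
Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2609.00810.

\rf{GL} V. Guedj and C. H. Lu, {\sl Quasi-plurisubharmonic envelopes 3: Solving
Monge-Amp\`ere equations on hermitian manifolds}, arXiv:2107.01938.

\rf{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, {\sl Plurisubharmonic envelopes and
supersolutions}, J. Differential Geom. {\bf 113} (2019), 273-313.

\rf{GZ1} V. Guedj and A. Zeriahi, {\sl Intrinsic capacities on compact K\"ahler
manifolds}, J. Geom. Anal. {\bf 15} (2005), 607-639.

\rf{GZ2} V. Guedj and A. Zeriahi, {\sl The weighted Monge-Amp\`ere energy of
quasiplurisubharmonic functions}, J. Funct. Anal. {\bf 250} (2007), 442-482.

\rf{GZ3} V. Guedj and A. Zeriahi, {\sl Stability of solutions to complex
Monge-Amp\`ere equations in big cohomology classes}, Math. Res. Lett. {\bf 19}
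(2012), 1025-1042.

\rf{Ko} S. Ko{\l}odziej, {\sl The Monge-Amp\`ere equation on compact K\"ahler
manifolds}, Indiana Univ. Math. J. {\bf 52} (2003), 667-686.

\rf{LPT} C. H. Lu, T.-T. Phung and T.-D. T\^o, {\sl Stability and H\"older
regularity of solutions to complex Monge-Amp\`ere equations on compact Hermitian
manifolds}, arXiv:2003.08417.

\rf{PSWZ} K. Pang, H. Sun, Z. Wang and X. Zhou, {\sl Capacity stability of
complex Monge-Amp\`ere equations with moving prescribed singularities},
arXiv:2607.12797.

\rf{Xi} Y. Xing, {\sl Continuity of the complex Monge-Amp\`ere operator},
Proc. Amer. Math. Soc. {\bf 124} (1996), 457-467.

\end{document}
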